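# Homoclinic orbit extrapolation in chaotic systems: classical actions of arbitrary trajectories with doubly exponential accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical actions of chaotic trajectories can be assembled from those of homoclinic orbits. In the expansion of Li and Tomsovic [arXiv:2009.12224], homoclinic orbits with codes of at most $n$ symbols give an error estimate of order $e^{-\mu n/2}$, where $\mu$ is an instability exponent. Here it is proved that, for an analytic area-preserving horseshoe, the same input determines the action of every trajectory segment to within $\exp(-e^{cn})$ per iteration. The procedure is explicit and never evaluates the map. The number of homoclinic orbits needed for a tolerance $\varepsilon$ falls from a power of $1/\varepsilon$ to a power of $\ln(1/\varepsilon)$. The doubly exponential law is optimal apart from the value of $c$. For $C^2$ horseshoes in any dimension, an exact expansion containing no trajectory points is also derived, with truncation error of order $ne^{-\mu n}$.

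## I. INTRODUCTION

Semiclassical theories of chaotic systems take their phases from the actions of periodic orbits [1] or homoclinic orbits [2]. These actions must be accurate on the scale of $\hbar$, while the number of orbits grows exponentially with their length. It is therefore natural to ask how much the short orbits say about the long ones.

Li and Tomsovic expressed periodic orbit actions through homoclinic ones [3], decomposed homoclinic actions into cell areas [4], and then treated arbitrary trajectory segments [5]; see also the review [6]. The exact formula of Ref. [5] contains points of the trajectory itself. Its approximate form removes them by cutting the symbolic code into blocks and using homoclinic orbits coded by pairs of adjacent blocks. Codes of $n$ symbols then give an error estimate of order $e^{-\mu n/2}$ at each cut.

Related questions arise in rigidity theory. Infinite families of orbit lengths determine certain hyperbolic billiards and flows up to isometry or conjugacy [7–9]. Finite Livšic theorems draw approximate conclusions from orbits of bounded period, in classes of finite smoothness [10,11].

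This article improves the approximation of Ref. [5] in two stages. The first is an exact series in homoclinic quantities alone, valid in any dimension, whose truncation doubles the error exponent (Theorem 1). This stage is elementary. It adapts the passage from Hölder functions to lattice interactions [12], and is close in spirit to Ref. [4].

The second stage gives the main result. For analytic maps of the plane, the terms omitted from the series can be calculated from those retained, and the error falls to $\exp(-e^{cn})$ (Theorem 2). No method can do better except through the constant $c$, and finite smoothness allows only exponential accuracy (Theorem 3). To my knowledge, no faster-than-exponential determination of all actions from those of short homoclinic orbits has been given before.

Three known ideas enter the proof. Interpolation on a curved grid of invariant manifolds goes back to Journé [13]; related analytic and Cantor-set regularity results are due to de la Llave [14] and to Nicol and Török [15]. The interpolation kernel comes from the Cauchy–Weil formula [16]. Quadratic convergence through successive canonical transformations is Kolmogorov's device [17].

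Section II fixes the setting, Sec. III derives the exact expansion, and Sec. IV develops the extrapolation. Section V discusses what remains open. Two lemmas are proved in the appendices.

## II. BASIC CONCEPTS

### A. Hyperbolicity and symbolic dynamics

Let $M$ be a $C^2$ exact symplectic diffeomorphism defined on an open subset of $\mathbb R^{2f}$. Let $\Omega$ be a compact, uniformly hyperbolic invariant set on which $M$ is conjugate to the full shift on the symbols $0,\dots,K$, with $K\ge1$. The Hénon map $(q,p)\mapsto(10-q^2-p,\,q)$ used in Ref. [5] is an example [18].

A point $z_0\in\Omega$ has code $\cdots s_{-1}\cdot s_0s_1\cdots$, and $z_t=M^t(z_0)$. Fix $\mu>0$ strictly below the uniform rate of expansion and contraction. Two standard properties are used [19].

**(P1)** If two codes agree for $|t|<k$, the points are within $Ce^{-\mu k}$ of each other. If $k$ is large and the codes also agree for all $t<0$ (all $t>0$), the points lie on one local unstable (stable) manifold.

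**(P2)** If two codes differ at position $t$, the points are at least $c\,\theta^{|t|}$ apart, for a fixed $\theta\in(0,1)$.

The second holds because different symbols label disjoint compact sets and $M^{\pm1}$ are Lipschitz on $\Omega$. Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on words, lengths or polynomial degrees.

### B. Generating function and homoclinic actions

The one-step action $F$ satisfies $M^*(p\cdot dq)-p\cdot dq=dF$. Let $\mathcal F_0$ be its value at the fixed point $\overline0$. For finite words $u,v$, possibly empty, let $[u\cdot v]$ be the homoclinic point with code $\overline0u\cdot v\overline0$. With $z_0=[u\cdot v]$, define

$$
A(uv)=\sum_{t\in\mathbb Z}[F(z_t)-\mathcal F_0],\qquad
B(u\cdot v)=\sum_{t<0}[F(z_t)-\mathcal F_0]. \tag{1}
$$

Both are also regarded as functions of the point $z_0$. The MacKay–Meiss–Percival principle [20] states that

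$$
B(z')-B(z)=\int_{U[z,z']}p\cdot dq,\qquad
(A-B)(z')-(A-B)(z)=-\int_{S[z,z']}p\cdot dq, \tag{2}
$$

for points joined by a path in a local unstable manifold $U$ or stable manifold $S$, respectively.

The *data of length $n$* are $\mathcal F_0$ and the numbers $A(uv)$ and $B(u\cdot v)$ with $|u|+|v|\le n$. They are taken to be exact. These are the quantities used in Ref. [5], whose connector $I'$ is denoted here by

$$
I(u\cdot v)=B(u\cdot v)-A(u). \tag{3}
$$

## III. HOMOCLINIC EXPANSION

### A. Mixed differences

Take a homoclinic code and two positions $i<j$. Keeping each of these two symbols or replacing it by $0$ produces four orbits. Let $\Delta$ denote the mixed second difference over them. Then

$$
|\Delta F(z_t)|\le C\exp[-\mu\max(j-i,\,|t-i|,\,|t-j|)]. \tag{4}
$$

For $t\le i$ or $t\ge j$, this follows from (P1) by pairing orbits that differ only at the more distant position.

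For $i\le t\le j$, write the four points as $z_t$, $z_t+\xi_t$, $z_t+\xi'_t$ and $z_t+\xi_t+\xi'_t+D_t$. By (P1), $|\xi_t|\le Ce^{-\mu(t-i)}$ and $|\xi_t'|\le Ce^{-\mu(j-t)}$, and $D_t$ obeys both bounds. Put $\epsilon=e^{-\mu(j-i)}$. For a $C^2$ function $\phi$, cut off away from $\Omega$, Taylor's formula gives

$$
\Delta\phi=D\phi(z_t)D_t+O\big(|\xi_t||\xi'_t|+(|\xi_t|+|\xi_t'|+|D_t|)|D_t|\big)
=D\phi(z_t)D_t+O(\epsilon).
$$

Taking $\phi=M$ yields $D_{t+1}=DM(z_t)D_t+O(\epsilon)$, with $D_i,D_j=O(\epsilon)$. Propagate the stable component forward from $i$ and the unstable component backward from $j$. The resulting geometric series give $D_t=O(\epsilon)$ throughout. Taking $\phi=F$ then proves Eq. (4).

### B. Exact expansion

For symbols $s,s'$ and a word $w$, set

$$
\Phi(s)=A(s),\qquad \Phi(sws')=A(sws')-A(sw)-A(ws')+A(w). \tag{5}
$$

Summing Eq. (4) over $t$ gives $|\Phi(w)|\le C|w|e^{-\mu|w|}$.

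For $z\in\Omega$, let $I_{ij}(z)=I(s_{-i}\cdots s_{-1}\cdot s_0\cdots s_{j-1})$, with $I_{ij}=0$ if an index is $-1$. Then

$$
|I_{ij}-I_{i-1,j}-I_{i,j-1}+I_{i-1,j-1}|\le C(i+j)e^{-\mu(i+j)}. \tag{6}
$$

For $i,j\ge1$, the terms $A(u)$ cancel and Eq. (4) applies. For $i=0$ or $j=0$, the bound follows from (P1), because $I_{0j}$ is a sum over $t<0$ and $I_{i0}$ is a sum over $t\ge0$.

Consequently $I(z)=\lim_{i,j\to\infty}I_{ij}(z)$ exists, and $|I-I_{LL}|\le CLe^{-\mu L}$. Summing the differences in Eq. (6) over $i+j\le n$ gives

$$
I(z)=\sum_{i+j=n}I_{ij}(z)-\sum_{i+j=n-1}I_{ij}(z)+O(ne^{-\mu n}). \tag{7}
$$

Now approximate $z_0$ by $z'=[s_{-L}\cdots s_{-1}\cdot s_0\cdots s_L]$. By Eqs. (1) and (3),

$$
F(z')-\mathcal F_0=I_{L+1,L}(z_1)-I_{L,L+1}(z_0)+A(s_{-L}\cdots s_0)-A(s_{-L}\cdots s_{-1}).
$$

The last difference telescopes:

$$
A(s_{-L}\cdots s_0)-A(s_{-L}\cdots s_{-1})=\sum_{i=-L}^0\Phi(s_i\cdots s_0). \tag{8}
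$$

Letting $L\to\infty$ and adding $N$ steps proves the first result.

**Theorem 1.** *For every $f$, every $z_0\in\Omega$ and every $N\ge1$,*

$$
\sum_{t=0}^{N-1}F(z_t)=N\mathcal F_0+\sum_{j=0}^{N-1}\sum_{i\le j}\Phi(s_i\cdots s_j)+I(z_N)-I(z_0). \tag{9}
$$

*Keeping words of at most $n$ symbols and using Eq. (7) requires only the data of length $n$. The resulting error is at most $CNne^{-\mu n}$.*

For a periodic orbit of period $N$, the two endpoint terms cancel.

## IV. HOMOCLINIC EXTRAPOLATION

From here on, $f=1$ and $M$ is real analytic near $\Omega$.

Inside a small Markov cell, the stable and unstable manifolds form a nearly rectangular net whose areas are differences of homoclinic actions. Analyticity ties these areas together so closely that a missing one can be recovered from the others. Each such recovery nearly doubles the accessible code length.

### A. Nets of invariant manifolds

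Let $k$ be large, and put

$$
R=e^{\mu k/4},\qquad \eta=1/R.
$$

Fix a word $w=w^-w^+$ with $|w^\pm|=k$, and let $z_{uv}=[uw^-\cdot w^+v]$. With a small constant $b>0$, define

$$
\sigma=\frac{\Phi(1w1)}{b^2},\qquad
a(u,v)=\frac{A(uwv)-A(uw)-A(wv)+A(w)}{\sigma}. \tag{10}
$$

The geometry of the cell is established in Appendix A.

**Lemma 1.** *For $b$ small enough and $k$ large enough, $R^{-C}\le|\sigma|\le1/2$. There are analytic coordinates $(x,y)$ in which the local unstable and stable manifolds through $z_{uv}=(x_{uv},y_{uv})$ are the graphs $y=G_u'(x)$ and $x=H_v'(y)$. The functions $G_u,H_v$ are holomorphic on the disc of radius $R$ and vanish at $0$. With $y_u=G_u'(0)$ and $x_v=H_v'(0)$, the following hold for all words $u,v$.*

1. *$|x_v|,|y_u|\le1/2$, and $|G_u'(x)-y_u|\le CR^{-4}|x|$, $|H_v'(y)-x_v|\le CR^{-4}|y|$.*
2. *If $\overline0u$ and $\overline0u'$ differ at the $j$th symbol counted outward from $w$, then $|y_u-y_{u'}|\ge c\,\theta^j$. The same holds for the $x_v$.*
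3. *$a(u,v)=G_u(x_{uv})+H_v(y_{uv})-x_{uv}y_{uv}$.*
4. *$y_u=a(u,1)/b+O(R^{-4})$ and $x_v=a(1,v)/b+O(R^{-4})$.*
5. *$B(z_{uv})=\psi_u(x_{uv})$ and $(A-B)(z_{uv})=\chi_v(y_{uv})$, where $\psi_u,\chi_v$ are holomorphic on the same disc and have oscillation at most $C$ there.*

Let $\mathcal U_i$ and $\mathcal V_i$ be the sets of words of length $i$ in the symbols $0,1$, used as $u$ and as $v$ respectively. Outer zeros do not change an orbit, so these sets are nested. For a large constant $\kappa\ge\max(3,\theta^{-2})$, fixed below, choose a *depth* $J\ge1$ with

$$
\kappa^J\le R^{1/2}. \tag{11}
$$

Take as *rows* the words of $\mathcal U_J$ and one further arbitrary word $u^*$. Take as *columns* the words of $\mathcal V_J$ and one further word $v^*$. Every pair except $(u^*,v^*)$ is called *known*.

A *net* of radius $\rho\ge2$ is any family $\mathcal N=(G_u,H_v)$, indexed by the rows and columns, of functions holomorphic on the closed disc of radius $\rho$ and real on the real axis. Its *deviation* is the largest value of $|G_u'-y_u|$ and $|H_v'-x_v|$ on that disc, where $x_v,y_u$ remain the numbers of Lemma 1. The net is *flat* if its deviation is at most $R^{-1/2}$. The true net $\mathcal N_0$ of Lemma 1 has deviation at most $\eta$.

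In a flat net, $H_v'\circ G_u'$ is a contraction of the unit disc. Each row therefore meets each column in a unique real crossing $(x_{uv},y_{uv})$, whose coordinates are within $R^{-1/2}$ of $x_v$ and $y_u$. Define $a_{\mathcal N}(u,v)$ by the formula in item 3. It is a critical value, so along any family of flat nets

$$
\dot a_{\mathcal N}(u,v)=\dot G_u(x_{uv})+\dot H_v(y_{uv}). \tag{12}
$$

For a perturbation $e=(g_u,h_v)$, let $\|e\|_r$ be the largest modulus of its members on the disc of radius $r$. Put

$$
(\ell_{\mathcal N}e)(u,v)=g_u(x_{uv})+h_v(y_{uv}).
$$

If $\mathcal N$ and $\mathcal N+e$ are flat on radius $2$, their crossings differ by $O(\|e\|_2)$. Integrating Eq. (12) along $\mathcal N+te$ gives

$$
|a_{\mathcal N+e}-a_{\mathcal N}|\le2\|e\|_1,\qquad
|a_{\mathcal N+e}-a_{\mathcal N}-\ell_{\mathcal N}e|\le C\|e\|_2^2. \tag{13}
$$

The crossings are good interpolation nodes. Let $i\le J$ and $d=2^i$, and suppose $|\xi_u-y_u|\le R^{-1/2}$ for $u\in\mathcal U_i$. Equation (11) gives $\theta^J\ge R^{-1/4}$, so item 2 holds for the $\xi_u$ with half the constant. Exactly $2^{i-j}$ words first differ from a given $u$ at place $j$, and $\sum_j j2^{i-j}\le2d$. Hence

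$$
\prod_{u'\in\mathcal U_i,\ u'\ne u}|\xi_u-\xi_{u'}|\ge c^d. \tag{14}
$$

Let $\mathcal L\phi$ be the Lagrange interpolant of a holomorphic function $\phi$ at these nodes. For $1\le r\le\rho/2$,

$$
\|\mathcal L\phi\|_r\le(Cr)^d\max_u|\phi(\xi_u)|,\qquad
\|\phi-\mathcal L\phi\|_r\le(Cr/\rho)^d\|\phi\|_\rho. \tag{15}
$$

The first bound follows from Eq. (14). The second follows from Hermite's remainder formula on the circle of radius $\rho$. The same statements hold for columns.

### B. Completion of a net

Areas cannot distinguish a net from its image under a canonical transformation, so nets must be compared up to this freedom. A flat net $\mathcal N'$ is called a *copy* of $\mathcal N$ if two conditions hold:

- $a_{\mathcal N'}=a_{\mathcal N}$ on all pairs, including $(u^*,v^*)$.
- For each row $u$, a holomorphic map from the disc of $\mathcal N'$ into that of $\mathcal N$ sends every $x'_{uv}$ to $x_{uv}$, and likewise for each column.

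A copy of a copy is a copy, and item 5 of Lemma 1 passes to copies by composition. A perturbation is said to have *order $(l,\rho)$* if

$$
\|e\|_r\le\eta\,(r/\rho)^l\qquad(1\le r\le\rho). \tag{16}
$$

The central estimate is proved in Appendices B and C. It says that a perturbation which barely changes the known areas can be removed to twice its order.

**Lemma 2.** *There is a constant $\kappa_1$ with the following property. Let $\mathcal N$ have radius $\rho\ge8\kappa_1$ and deviation at most $\frac12R^{-1/2}$. Let $l=2^i$ with $0\le i<J$. Suppose that $e$ has order $(l,\rho)$ and that $|\ell_{\mathcal N}e|\le\eta\rho^{-2l}$ on the known pairs. Then $\mathcal N$ has a copy $\mathcal N'$ of radius $\rho/\kappa_1$, with deviation larger by at most $\eta$, such that $\mathcal N+e-\mathcal N'$ has order $(2l,\rho/\kappa_1)$.*

Put $m=2^J$ and $\rho_i=R\kappa^{-i}$, so that $\rho_i\ge R^{1/2}$ for $i\le J$. Suppose that approximations $\hat a$ are available with

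$$
|\hat a-a|\le R^{-m-2}\quad\text{on the known pairs}. \tag{17}
$$

**Completion rule.** Start from the straight net $\mathcal M_0$ given by

$$
G_u(x)=\hat a(u,1)\,x/b,\qquad H_v(y)=\hat a(1,v)\,y/b.
$$

For $i=0,\dots,J-1$ and $l=2^i$, set $\mathcal M_{i+1}=\mathcal M_i+e$. Here $e$ is a family of real polynomials of degree less than $2l$, chosen to minimize $T$ subject to

$$
|e_j|\le T\rho_i^{-\max(j,l)},\qquad
|a_{\mathcal M_i}+\ell_{\mathcal M_i}e-\hat a|\le T\rho_i^{-2l}. \tag{18}
$$

The first constraint applies to the coefficient $e_j$ of degree $j$ of every polynomial, and the second to every known pair. This is a linear program. The output of the rule is $a_{\mathcal M_J}(u^*,v^*)$.

Its accuracy follows by induction from this statement:

$(\ast)$ *The true net has a copy $\mathcal N_i$ of radius $\rho_i$ and deviation at most $(i+1)\eta$ such that $\mathcal M_i-\mathcal N_i$ has order $(2^i,\rho_i)$.*

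Since $J\le\ln R$, these deviations are below $\frac12R^{-1/2}$ for large $k$. For $i=0$, items 1 and 4 of Lemma 1 and Eq. (17) give

$$
\|\mathcal M_0-\mathcal N_0\|_r\le CR^{-3}r\le\eta\, r/R .
$$

Assume $(\ast)$ for some $i<J$, and write $\rho=\rho_i$. By Cauchy's estimate, $\mathcal M_i$ is flat on radius $2$. As a trial solution of Eq. (18), take the Taylor polynomials of $\mathcal N_i-\mathcal M_i$ of degree less than $2l$.

Cauchy's estimates at radii $1$ and $\rho$ bound the Taylor coefficients by $\eta\rho^{-\max(j,l)}$. The discarded tails are thus at most $2\eta\rho^{-2l}$ on the unit disc. The quadratic term in Eq. (13) is at most $C\eta^2(2/\rho)^{2l}$. The data error is at most $\eta\rho^{-2l}$, because $2l\le m$. The minimum therefore satisfies $T\le C^l\eta$.

It follows that every minimizer obeys

$$
\|e\|_r\le2lT(r/\rho)^l\le\eta(Cr/\rho)^l\qquad(1\le r\le\rho).
$$

Thus $\mathcal M_{i+1}$ is flat on radius $2$. Equations (13), (17) and (18) give $|a_{\mathcal M_{i+1}}-a|\le\eta(C/\rho)^{2l}$ on the known pairs. Put $e'=\mathcal M_{i+1}-\mathcal N_i$ and apply Eq. (13) at $\mathcal N_i$. For a constant $C_1$ independent of $\kappa$,

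$$
\|e'\|_r\le\eta(C_1r/\rho)^l,\qquad
|\ell_{\mathcal N_i}e'|\le\eta(C_1/\rho)^{2l}\quad\text{on the known pairs}.
$$

Lemma 2 now applies with radius $\rho/C_1$. Fixing $\kappa\ge C_1\kappa_1$ completes the induction.

A copy has the true area at the unknown pair as well. Hence $(\ast)$ for $i=J$ and Eq. (13) give

$$
|a_{\mathcal M_J}(u^*,v^*)-a(u^*,v^*)|\le2\eta\rho_J^{-m}\le R^{-m/2}. \tag{19}
$$

### C. Long homoclinic orbits

Given the data of length $n$, take $k=\lfloor n/5\rfloor$. Let $\nu$ be the largest integer with $3\nu\le k$ and $\kappa^{3\nu}\le R^{1/2}$. For large $n$, $\nu\ge cn$. Define

$$
L_j=(4+2^j)k,\qquad m_j=2^{3\nu-2j}\qquad(0\le j\le\nu).
$$

Approximations $\hat A$ are constructed in $\nu$ rounds so that

$$
|\hat A(W)-A(W)|\le R^{-2m_j}\qquad\text{for }|W|\le L_j. \tag{20}
$$

For $j=0$ the data suffice, since $L_0\le n$.

Suppose Eq. (20) holds for some $j<\nu$, and let $L_j<|W|\le L_{j+1}$. Write $W=u^*wv^*$, where $|w|=2k$ and the lengths of $u^*$ and $v^*$ differ by at most one. Both lengths are at most $(1+2^j)k$.

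Use depth $J=3\nu-2j\le k$, so that $m=m_j$. Every known pair then involves only words of length at most $L_j$, and $\sigma$ is given exactly by the data. Equation (10) supplies $\hat a$ with error at most $4R^{C-2m}$. This meets Eq. (17), because $m\ge2^\nu$ is large. Run the completion rule and set

$$
\hat A(W)=\sigma\,a_{\mathcal M_J}(u^*,v^*)+\hat A(u^*w)+\hat A(wv^*)-A(w). \tag{21}
$$

By Eq. (19), the error is at most

$$
\tfrac12R^{-m/2}+2R^{-2m}\le R^{-m/2}=R^{-2m_{j+1}}.
$$

This proves Eq. (20) for $j+1$. After the last round, with $L=2^\nu k$,

$$
|\hat A(W)-A(W)|\le e^{-\mu L/2}\qquad\text{for }|W|\le L+4k. \tag{22}
$$

The length $L$ is exponentially large in $n$.

Only a small part of this table is needed for any one word $W$. Each word requested by the recursion is a subword of $W$ with at most $k$ binary symbols attached at either end. This form persists because the central block of a word longer than $5k$ never reaches the attached symbols. Thus $\hat A(W)$ requires $O(L^24^k)=e^{O(n)}$ completions. Each consists of at most $k$ linear programs with $O(4^k)$ variables and constraints, together with the calculation of the model crossings.

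### D. Periodic orbits and arbitrary segments

In Eq. (9), retain words of at most $L$ symbols. By Eq. (8), the inner sum is then a difference of two homoclinic actions. The approximation to the segment action is

$$
N\mathcal F_0+\sum_{j=0}^{N-1}\big[\hat A(s_{j-L+1}\cdots s_j)-\hat A(s_{j-L+1}\cdots s_{j-1})\big]+\hat I(z_N)-\hat I(z_0). \tag{23}
$$

Each bracket has error at most $2e^{-\mu L/2}+CLe^{-\mu L}$. For a periodic orbit the endpoint terms cancel and nothing more is needed.

For a general segment, it remains to construct $\hat I(z)$. Write $s_{-L}\cdots s_{-1}=u^*w^-$ and $s_0\cdots s_{L-1}=w^+v^*$. Run the completion rule with $J=\nu$ and $m=2^\nu$, as Eq. (20) permits.

By $(\ast)$, the crossings of $\mathcal M_J$ lie within $(C/\rho_J)^m$ of those of a copy of the true net. On that copy, item 5 of Lemma 1 holds with radius $\rho_J$. By Eq. (15), Lagrange interpolation at the model crossings therefore reproduces $A-B$ along a column, and $B$ along a row, to within $(C/\rho_J)^m$. It amplifies input errors by at most $C^m$. Only the oscillation of the functions matters, since constants are interpolated exactly.

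For each $v\in\mathcal V_J$, interpolate $A-B$ from the rows $\mathcal U_J$, where it is part of the data, to the row $u^*$. Together with $\hat A(u^*wv)$, this approximates $B(z_{u^*v})$. Then interpolate $B$ along the row $u^*$ to the column $v^*$, and subtract $\hat A(u^*w^-)$. The result $\hat I(z)$ satisfies

$$
|\hat I(z)-I_{LL}(z)|\le C^mR^{-m/2}\le R^{-m/4}=e^{-\mu L/16}.
$$

The total error of Eq. (23) is thus at most $CNe^{-\mu L/16}$. Since $L\ge e^{cn}$, the main result follows.

**Theorem 2.** *Let $f=1$ and let $M$ be real analytic near $\Omega$. There are $c>0$ and $n_0$ such that, for all $n\ge n_0$, $z_0\in\Omega$ and $N\ge1$, Eq. (23) differs from the action $\sum_{t=0}^{N-1}F(z_t)$ by at most*

$$
N\exp(-e^{cn}). \tag{24}
$$

*Its only inputs are the symbolic code, the data of length $n$, and the three constants $\mu,b,\kappa$. For periodic orbits, the numbers $B$ are not needed.*

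A tolerance $\varepsilon$ per iteration is reached with $n=O(\ln\ln\varepsilon^{-1})$. The number of homoclinic orbits, and the number and size of the linear programs per iteration, are then bounded by powers of $\ln\varepsilon^{-1}$. All constants derive from the hyperbolicity and analyticity bounds, so they can be held fixed under small analytic perturbations of $M$.

### E. Limits of accuracy

A lower bound is obtained by changing the map without changing its data. Choose a bounded complex neighborhood of $\Omega$ made of disjoint pieces, one for each value of $s_0$. Let $Z$ be the set of points with $s_0=1$ on the orbits $\overline0w\overline0$ with $|w|\le n$. Then $|Z|\le n(K+1)^n$. On the piece $s_0=1$, define

$$
E(q,p)=\prod_{(q',p')\in Z}\frac{(q-q')^2+(p-p')^2}{D},
$$

where the constant $D$ makes every factor at most $1/2$ in modulus. Put $E=0$ on the other pieces.

Let $\varphi^t$ be the Hamiltonian flow of $E$. The map $\widetilde M=M\circ\varphi^t$ has one-step action

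$$
\widetilde F=F\circ\varphi^t+\int_0^t(p\,\partial_pE-E)\circ\varphi^{t'}\,dt'.
$$

For small $t$, uniformly in $n$, the horseshoe persists by structural stability [19]. Both $E$ and $dE$ vanish along every orbit that enters the data. Those orbits, their codes and their one-step actions are therefore unchanged.

Let $z^1$ be the fixed point $\overline1$ of $M$. The action of its continuation is analytic and bounded on a disc in $t$ that does not depend on $n$. Differentiating the fixed-point equation and using the definition of $F$ shows that its derivative at $t=0$ is $-E(z^1)$. The action thus changes by $-tE(z^1)+O(t^2)$.

Every point of $Z$ has a symbol $0$ within $n$ places of the dot, so (P2) gives $E(z^1)\ge(c\,\theta^n)^{2|Z|}$. Taking $t$ to be a small constant times $E(z^1)$ changes the action by at least $cE(z^1)^2$.

For $C^r$ maps in any dimension, take instead a bump function $E$ of unit $C^{r+1}$ norm, with its maximum at $z^1$ and support of radius $c\,\theta^n$. Its height can be $c\,\theta^{(r+1)n}$. The data and the fixed point are unchanged, and the action changes by exactly $-tE(z^1)$.

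**Theorem 3.** *In the setting of Theorem 2, there are analytic exact symplectic maps $M_n$, converging to $M$ on a fixed complex neighborhood of $\Omega$, that have the same data of length $n$ as $M$ and whose actions for the orbit $\overline1$ differ from that of $M$ by at least*

$$
\exp[-Cn^2(K+1)^n].
$$

*In any $C^r$ neighborhood of a $C^r$ map, with $2\le r<\infty$ and any $f$, the corresponding difference can be at least $e^{-Cn}$.*

No procedure valid on a whole neighborhood of maps can therefore improve the form of the error in Theorem 1 or Theorem 2.

### F. Memory

Theorem 2 is consistent with the exponential loss of memory found in Ref. [5]. Lemma 1 gives $|\Phi(1w1)|\ge e^{-C|w|}$ for long words $w$ of even length, so the influence of distant symbols does decay only exponentially. Accordingly, Eq. (23) reads exponentially many symbols around each step. The gain comes from the fact that their influence is almost completely predictable from the short orbits.

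## V. CONCLUSIONS

The action of any trajectory segment in a hyperbolic horseshoe is an exact series in homoclinic quantities. Truncating that series doubles the error exponent of Ref. [5] in every dimension. For analytic area-preserving maps, including the Hénon horseshoe, the later terms can be inferred from the earlier ones. The error is then doubly exponentially small, which is the best possible type of law.

The results are asymptotic. The constants $c$ and $n_0$ have not been optimized, and no numerical test is reported, so the code length at which extrapolation overtakes truncation is not known. The proofs assume uniform hyperbolicity and a full shift.

Theorem 2 is restricted to $f=1$. In higher dimensions the cells contract at unequal rates, and the nodes may lie in a proper analytic subvariety, so Eq. (14) has no immediate counterpart. Finding conditions for doubly exponential accuracy there remains open.

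## APPENDIX A: GEOMETRY OF A MARKOV CELL

This appendix proves Lemma 1. It uses the Hadamard–Perron theorem [19] in its analytic form: the local invariant manifolds of points of $\Omega$ extend to holomorphic graphs over discs of uniform size. The usual proof gives this, because the graph transform preserves holomorphic graphs and converges uniformly.

At each point $M^t(z_{\emptyset\emptyset})$, choose linear canonical coordinates along the unstable and stable directions, using an adapted norm on the former. Straighten the two local manifolds by two canonical shears. The map preserves both axes in these charts. On a complex bidisc of small uniform radius $r_0$, it therefore has the form

$$
(Q,P)\mapsto\Big(\lambda_tQ\,[1+O(|Q|+|P|)],\ \lambda_t^{-1}P\,[1+O(|Q|+|P|)]\Big), \tag{A1}
$$

with $e^\mu\le|\lambda_t|\le C$. Along an orbit segment that stays in the bidiscs, $|Q|$ grows and $|P|$ decays geometrically. The product of the bracketed factors along the segment is thus bounded above and below in modulus. Put

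$$
\epsilon_-=\prod_{t=-k}^{-1}|\lambda_t|^{-1},\qquad
\epsilon_+=\prod_{t=0}^{k-1}|\lambda_t|^{-1}.
$$

Both lie between $R^{-C}$ and $R^{-4}$.

By (P1), there is a fixed $k_0$ such that, for $k_0-k\le t\le0$, the point $M^t(z_{u\emptyset})$ lies on the $P$ axis close to the origin. Its complex local unstable manifold is a graph over $|Q|\le r_0$ inside the bidisc, and $M^{-1}$ maps each of these graphs into the preceding one. By Eq. (A1), the graph $P=P_u(Q)$ at $t=0$ satisfies

$$
|P_u(Q)|\le C\epsilon_-,\qquad |P_u(Q)-P_u(0)|\le C\epsilon_-|Q|. \tag{A2}
$$

The second bound follows from the first by Schwarz's lemma.

Along the $P$ axis, the derivative of the map is $\lambda_t^{-1}[1+O(|P|)]$. Distances on that axis thus contract by a factor comparable to $\epsilon_-$ between times $k_0-k$ and $0$. Applying (P2) at the earlier time gives

$$
|P_u(0)-P_{u'}(0)|\ge c\,\theta^j\epsilon_- \tag{A3}
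$$

for words that differ at place $j$. The stable graphs $Q=Q_v(P)$ obey the same estimates with $\epsilon_+$.

By Eq. (2), the numerator in Eq. (10) is $\oint p\,dq$ around the loop through $z_{u\emptyset},z_{uv},z_{\emptyset v},z_{\emptyset\emptyset}$. The chart is canonical, so this equals $\oint P\,dQ$. With $(Q,P)$ the coordinates of $z_{uv}$, integration by parts on the stable side gives the value

$$
\int_0^{Q}P_u+\int_0^{P}Q_v-QP=P_u(0)Q_v(0)+O(R^{-4}\epsilon_-\epsilon_+). \tag{A4}
$$

Since $P_\emptyset=Q_\emptyset=0$, Eqs. (A2) and (A3) show that $|P_1(0)|$ and $|Q_1(0)|$ are comparable to $\epsilon_-$ and $\epsilon_+$. Hence $|\Phi(1w1)|$ is comparable to $\epsilon_-\epsilon_+$, which gives the bounds on $\sigma$. Define

$$
x=\frac{bQ}{Q_1(0)},\qquad y=\frac{bQ_1(0)P}{\Phi(1w1)}.
$$

For small $b$, Eqs. (A2), (A3) and (A4) become items 1, 2 and 3. Equation (A4) also gives $a(u,v)=x_vy_u+O(R^{-4})$, with $x_1=b$ and $y_1=b+O(R^{-4})$. This proves item 4. Item 5 follows from Eq. (2) by continuing the integrals along the complex graphs.

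## APPENDIX B: INTERPOLATION ON A CURVED NET

Assume the hypotheses of Lemma 2, and put $d=2l$ and $\tau=\eta\rho^{-2l}$. In this appendix, $u\in\mathcal U_{i+1}$ and $v\in\mathcal V_{i+1}$, so each index takes $d$ values. The crossings of $\mathcal N$ are written $z_{uv}$. Define

$$
\Pi(x,y)=\prod_u[y-G_u'(x)],\qquad \Xi(x,y)=\prod_v[x-H_v'(y)].
$$

For $z=(x,y)$ and $z'=(x',y')$, introduce the divided differences

$$
\phi_1=\frac{\phi(x,y)-\phi(x',y)}{x-x'},\qquad
\phi_2=\frac{\phi(x',y)-\phi(x',y')}{y-y'},
$$

and the holomorphic kernel $\mathcal K(z,z')=\Xi_1\Pi_2-\Xi_2\Pi_1$.

If $z$ and $z'$ are distinct crossings, the matrix of divided differences annihilates $z-z'$, so $\mathcal K(z,z')=0$. At a single crossing,

$$
\mathcal K(z_{uv},z_{uv})=\Xi_x\Pi_y-\Xi_y\Pi_x=\Xi_x\Pi_y(1-G_u''H_v''),
$$

which has modulus at least $c^d$ by Eq. (14). Therefore

$$
\Psi(z)=\sum_{u,v}g_u(x_{uv})\frac{\mathcal K(z,z_{uv})}{\mathcal K(z_{uv},z_{uv})} \tag{B1}
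$$

is holomorphic, is real at real points, and satisfies $\Psi(z_{uv})=g_u(x_{uv})$.

A bound for $\Psi$ is needed on the cross

$$
X_r=\{|x|\le r,\ |y|\le2\}\cup\{|x|\le2,\ |y|\le r\},\qquad 2\le r\le\rho/2.
$$

On $\{|x|\le2r,\ |y|\le3\}$, one has $|\Pi|\le4^d$ and $|\Xi|\le(3r)^d$. Each term of $\mathcal K$ contains one difference in $x$ and one in $y$. Cauchy's estimates give

$$
|\mathcal K(z,z')|\le2(12r)^d/r \tag{B2}
$$

when both points lie in the horizontal arm of $X_r$. By symmetry, the same holds in the vertical arm.

Parametrize row $u$ by $\zeta(\xi)=(\xi,G_u'(\xi))$. On it $\Pi_x=-G_u''\Pi_y$, so

$$
\mathcal K(\zeta,\zeta)=\Pi_y(\zeta)\,\frac{d}{d\xi}\Xi(\zeta).
$$

By Eq. (14), $|\Pi_y(\zeta)|\ge c^d$ on the whole disc. The zeros of $\Xi(\zeta(\xi))$ are the $x_{uv}$, and they are simple. The sum over $v$ in Eq. (B1) is thus a sum of residues, equal to

$$
\frac1{2\pi\mathrm i}\oint_{|\xi|=r}\frac{g_u(\xi)\,\mathcal K(z,\zeta(\xi))}{\Pi_y(\zeta(\xi))\,\Xi(\zeta(\xi))}\,d\xi. \tag{B3}
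$$

On the contour $|\Xi|\ge(r/2)^d$, which cancels the growth in Eq. (B2). Summing over $u$ gives $|\Psi|\le C^d\|e\|_r$ on the horizontal arm.

On the vertical arm, first replace $g_u(x_{uv})$ by $-h_v(y_{uv})$ in Eq. (B1). These numbers differ by at most $\tau$, so by Eq. (B2) the change is at most $(Cr)^d\tau$. The same residue argument then applies along the columns. Altogether,

$$
\sup_{X_r}|\Psi|\le C^d\big(\|e\|_r+r^d\tau\big)\le\eta(Cr/\rho)^l\qquad(2\le r\le\rho/2). \tag{B4}
$$

## APPENDIX C: CANONICAL CORRECTION

This appendix completes the proof of Lemma 2. For all rows and columns, define the remainders

$$
\tilde g_u(x)=g_u(x)-\Psi(x,G_u'(x)),\qquad
\tilde h_v(y)=h_v(y)+\Psi(H_v'(y),y).
$$

By Eq. (B4), they are bounded by $C^l\eta$ on radius $\rho/2$. At every known pair,

$$
|\tilde g_u(x_{uv})+\tilde h_v(y_{uv})|\le\tau. \tag{C1}
$$

Three applications of Eq. (15) now yield

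$$
\|\tilde g_u\|_r,\ \|\tilde h_v\|_r\le\eta(Cr/\rho)^{2l}\qquad(1\le r\le\rho/4). \tag{C2}
$$

First let $v\in\mathcal V_{i+1}$. For $u\in\mathcal U_{i+1}$, $\tilde g_u(x_{uv})=0$ by construction. Hence $|\tilde h_v|\le\tau$ at $d$ nodes, which gives Eq. (C2) for these columns.

Next let $u$ be any row. By Eq. (C1) and the first step, $|\tilde g_u|\le\eta(C/\rho)^{2l}$ at its $d$ crossings with $\mathcal V_{i+1}$. This gives Eq. (C2) for every row. Finally, the crossings with $\mathcal U_{i+1}$ give it for every column in the same way. The pair $(u^*,v^*)$ is never used.

It remains to absorb $\Psi$ by moving the net with the Hamiltonian flow

$$
\dot x=-\Psi_y,\qquad \dot y=\Psi_x,\qquad 0\le t\le1.
$$

Let $1\le r\le\rho/\kappa_1$, with $\kappa_1\ge8$. By Eq. (B4) on $X_{4r}$, the first derivatives of $\Psi$ are bounded on $\{|x|\le3r,\ |y|\le1\}$ by $\delta_r=\eta(Cr/\rho)^l$. For $\kappa_1$ large, $\delta_r\le\eta/2$.

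A point of row $u$ with $|x|\le2r$ therefore stays in this region, and each of its coordinates moves by at most $\delta_r$. By Rouché's theorem, the map from its initial to its current abscissa has a holomorphic inverse on $|x|\le r$. The moved row is thus a graph $y=Y_u(x,t)$ there. Since $|G_u''|\le1$ on radius $2r$,

$$
|Y_u(x,t)-G_u'(x)|\le2\delta_r\le\eta. \tag{C3}
$$

The equations of motion give $\partial_tY_u=\partial_x[\Psi(x,Y_u)]$. Hence $Y_u$ is the $x$ derivative of

$$
G_u(x,t)=G_u(x)+\int_0^t\Psi(x,Y_u(x,t'))\,dt'.
$$

In the same way, column $v$ moves to a graph $x=X_v(y,t)$, which is the $y$ derivative of

$$
H_v(y,t)=H_v(y)-\int_0^t\Psi(X_v(y,t'),y)\,dt'.
$$

These nets are flat by Eq. (C3). At every crossing, including $(u^*,v^*)$, Eq. (12) gives $\dot a=\Psi-\Psi=0$. The flow carries crossings to crossings, so the inverse maps above meet the second condition for a copy. The net $\mathcal N'$ at $t=1$ is therefore a copy of $\mathcal N$, with deviation larger by at most $\eta$.

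By Eq. (C3), the members of $\mathcal N+e-\mathcal N'$ differ from $\tilde g_u$ and $\tilde h_v$ by at most $2\delta_r^2$ on radius $r$. Together with Eq. (C2), this gives

$$
\|\mathcal N+e-\mathcal N'\|_r\le\eta(Cr/\rho)^{2l}\qquad(1\le r\le\rho/\kappa_1).
$$

The constant $C$ does not depend on $\kappa_1$. Taking $\kappa_1\ge C$ proves Lemma 2.
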